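# Goldstern's theorem without definability: Hausdorff measures and large continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern proved that the union of a monotone analytic family $(A_x)_{x\in\omega^\omega}$ of null sets is null. Goto showed that, for Lebesgue measure, the definability hypothesis can be dropped in the Laver model, where $\mathfrak c=\aleph_2$. We show that it can consistently be dropped for all σ-finite Borel measures on Polish spaces and all Hausdorff measures on doubling metric spaces at once, with the continuum arbitrarily large. No large cardinals are used. The main tool is a ZFC preservation theorem for families of measures under iterated Laver forcing.

## 1. Introduction

A family $(A_x)_{x\in\omega^\omega}$ is *monotone* if $A_x\subseteq A_{x'}$ whenever $x\le x'$ pointwise. Its complexity is that of $\{(x,y):y\in A_x\}$. *Goldstern's principle* says that the union of a monotone family of null sets is null.

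### Known results

- Goldstern [3] proved the principle for analytic families and Borel probability measures on Polish spaces. He stated it for the complements.
- Goto [4] proved it for coanalytic families. He showed that for arbitrary families it fails under CH and holds in the Laver model. He also proved it for arbitrary families in two choiceless settings: under AD and in Solovay's model.
- Goto [5] extended the ZFC result to the Suslin operation applied to coanalytic sets, and to the dual class.
- For Hausdorff measures, Goto [5] proved the principle for analytic families, on compact metric spaces with continuous doubling gauges. He showed that it fails in $L$ for coanalytic families. Assuming a measurable cardinal, he proved it for coanalytic families, on doubling Polish spaces with doubling gauges.

The last result rests on a preservation theorem for one Laver real, adapted from Zapletal [12], which assumes that coanalytic sets are capacitable.

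To my knowledge, the principle for arbitrary families was not known to be consistent with ZFC + $\mathfrak c>\aleph_2$, even for Lebesgue measure. Nor was it known to be consistent with ZFC for the fractional-dimensional Hausdorff measures.

### New results

A *gauge* is a nondecreasing right-continuous function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. A metric space is *doubling* if, for some integer $D$, every set of diameter at most $t$ is a union of $D$ sets of diameter at most $t/2$. Examples are $\mathbb R^n$ and $2^\omega$.

Call an outer measure *standard* if it is either

- the outer measure of a σ-finite Borel measure on a Polish space, or
- a Hausdorff measure $\mathcal H^f$, with an arbitrary gauge $f$, on a doubling metric space.

**Theorem A.** *Let $V\models\mathrm{CH}$, and let $G$ be generic for the countable support iteration of Laver forcing of length $\omega_2$. Let $\kappa\ge0$ be any cardinal, and let $\rho\in2^\kappa$ be generic over $V[G]$ for the measure algebra of $2^\kappa$. In $V[G][\rho]$, every standard outer measure $\mu^*$ has the following properties.*

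1. *Every set has a subset of size at most $\aleph_1$ with the same outer measure.*
2. *For every monotone family, with no definability assumption,*
$$\mu^*\Big(\bigcup_{x\in\omega^\omega}A_x\Big)=\sup_{x\in\omega^\omega}\mu^*(A_x).$$

If $V\models\mathrm{GCH}$ and $\kappa\ge\aleph_2$ has uncountable cofinality, then $\mathfrak c=\kappa$ in this model. If $\kappa$ is measurable in $V$, it stays measurable in $V[G]$, and $\mathfrak c$ is real-valued measurable in $V[G][\rho]$ by [11]. Since CH refutes (2), it cannot be a theorem of ZFC. The case of σ-finite measures with $\kappa=0$ is essentially Goto's theorem.

The proof also gives the following, with no capacitability hypothesis.

**Theorem B (ZFC).** *Let $A$ be a subset of a doubling metric space and $f$ a gauge. If $\mathcal H^f(A)>0$, then this remains true after any countable support iteration of Laver forcing.*

### Method and credits

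A name for a point in a random extension induces a measure. We therefore prove a preservation theorem for families of measures rather than sets of points (Theorem 7). Its main new ingredient is a Fatou lemma for weak limits of covers (Proposition 3).

Preservation of Lebesgue outer measure by Laver forcing is due to Woodin and to Judah and Shelah [6]; see also [2, 10]. Adding random reals to the Laver model is the device of Judah, Shelah and Woodin [7] for the Borel conjecture. Taking limits of names at the nodes of a tree goes back to Laver [8]. Our flows are relatives of Lutz's gales [9]. Section 5 follows the pattern of Shelah's preservation proofs (see [1, 2]), and Lemma 8 uses the same kind of reflection as [4].

## 2. Covers and flows

Fix an integer $d\ge2$ and put $X=d^\omega$. The letters $\sigma,\tau$ range over $d^{<\omega}$, and $[\sigma]$ is the cylinder of $\sigma$.

A *weight* is a function $v:d^{<\omega}\to(0,\infty)$ with $v(\emptyset)=1$. Let $\mathcal N_v$ consist of the subsets of $X$ that can be covered by cylinders of arbitrarily small total weight.

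We need a version with a random parameter. Let $\Omega=2^I$, where $I$ is countable and possibly empty, with the coin-tossing measure $\lambda$. Put $Z=\Omega\times X$. A *weight system* is a family $w$ of continuous functions $w_\sigma:\Omega\to(0,\infty)$ with $w_\emptyset=1$. Fix one until the end of Section 5.

A *box* is a set $C\times[\sigma]$ with $C\subseteq\Omega$ nonempty and clopen. Its *cost* is $\int_Cw_\sigma\,d\lambda$. There are countably many boxes. A *cover* is a set $\mathcal U$ of boxes, and its cost is the sum of their costs. Define the outer measure
$$\varphi(A)=\inf\{\operatorname{cost}(\mathcal U):A\subseteq\textstyle\bigcup\mathcal U\}.$$
By outer regularity, $\varphi(B\times[\sigma])\le\int_Bw_\sigma\,d\lambda$ for every Borel $B\subseteq\Omega$.

A *test* is a sequence $\mathcal Z=(\mathcal Z_k)$ of covers with $\operatorname{cost}(\mathcal Z_k)\le2^{-k}$. Put $N(\mathcal Z)=\bigcap_k\bigcup\mathcal Z_k$. The $\varphi$-null sets are exactly the subsets of such sets.

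A Borel measure $\nu$ on $Z$ is *admissible* if $\nu(B\times X)\le\lambda(B)$ for all Borel $B$. A family of admissible measures is *small* if there is one test $\mathcal Z$ such that $\nu(Z\setminus N(\mathcal Z))=0$ for every $\nu$ in the family.

In forcing extensions, Borel sets and functions are reinterpreted from their codes, and measures from their values on clopen sets.

The first lemma is the familiar rounding of fractional covers on a tree.

**Lemma 1.** *For Borel functions $u_\sigma:\Omega\to[0,\infty)$ and $t>0$,*
$$\varphi\Big(\Big\{(r,y):\sum_lu_{y\restriction l}(r)>t\Big\}\Big)\le\frac1t\sum_\sigma\int u_\sigma w_\sigma\,d\lambda .$$
*Consequently, for finitely many sets $B_n\subseteq Z$ and numbers $\theta_n\ge0$,*
$$\varphi\Big(\Big\{\sum_n\theta_n1_{B_n}>t\Big\}\Big)\le\frac1t\sum_n\theta_n\varphi(B_n).$$

*Proof.* For $0<s<t$ let
$$B^s_\sigma=\Big\{r:\sum_{\tau\subsetneq\sigma}u_\tau(r)\le s<\sum_{\tau\subseteq\sigma}u_\tau(r)\Big\}.$$
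For each $s$, the sets $B^s_\sigma\times[\sigma]$ cover the set in question. For fixed $r$ and $\sigma$, the set of $s$ with $r\in B^s_\sigma$ has length at most $u_\sigma(r)$. Averaging over $s$ gives the first inequality.

For the second, take nearly optimal covers $\mathcal U_n$ of $B_n$. Let $C_{n,\sigma}=\bigcup\{C:C\times[\sigma]\in\mathcal U_n\}$, and apply the first inequality to $u_\sigma=\sum_n\theta_n1_{C_{n,\sigma}}$. ∎

A *flow* is a family $m$ of bounded Borel functions $m_\sigma:\Omega\to[0,\infty)$ such that
$$a_\sigma(m):=m_\sigma-\sum_{i<d}m_{\sigma^\frown i}\ge0 .$$
Put $\|m\|=\int m_\emptyset\,d\lambda$. The flow is *bounded by $K$* if $m_\emptyset\le K$.

Suppose $\Gamma$ is an antichain of extensions of $\sigma$, and $\Delta$ is the set of $\tau\supseteq\sigma$ that extend no member of $\Gamma$. Induction on levels gives
$$\sum_{\tau\in\Gamma}m_\tau+\sum_{\tau\in\Delta}a_\tau(m)\le m_\sigma.\tag{1}$$

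Define the following functions of $(r,y)\in Z$:
$$A_k(m)=\sum_{l<k}\frac{a_{y\restriction l}(m)(r)}{w_{y\restriction l}(r)}\quad(k\le\infty),\qquad P_k(m)=A_k(m)+\frac{m_{y\restriction k}(r)}{w_{y\restriction k}(r)}\quad(k<\infty).$$
For finite $k$ they are bounded, linear in $m$, and depend only on $r$ and $y\restriction k$. Put
$$P(m)=\limsup_kP_k(m),\qquad R_k(m)=\sup_{l\ge k}P_l(m)-A_k(m),$$
$$h(m)=1\wedge P(m),\qquad h_k(m)=1\wedge\sup_{l\ge k}P_l(m),\qquad h_{k,L}(m)=1\wedge\max_{k\le l\le L}P_l(m).$$
Then $h_{k,L}\uparrow h_k$ as $L\to\infty$, and $h_k\downarrow h$ as $k\to\infty$. Also $h(m+m')\le h(m)+h(m')$.

Say that $m$ *pays for* the box $C\times[\sigma]$ if $a_\sigma(m)\ge w_\sigma$ almost everywhere on $C$. Let $O(m)$ be the union of these boxes. For admissible $\nu$, we have $h(m)=1$ $\nu$-almost everywhere on $O(m)$.

A *level-$k$ set* is a set $W=\bigcup_{|\sigma|=k}W_\sigma\times[\sigma]$ with each $W_\sigma$ Borel. It is also a level-$l$ set for every $l\ge k$. Write
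$$m[W,k]=\sum_{|\sigma|=k}\int_{W_\sigma}m_\sigma\,d\lambda .$$

**Lemma 2.**

(a) *If $W$ is a level-$k$ set and $t>0$, then $\varphi(W\cap\{R_k(m)>t\})\le m[W,k]/t$. In particular, $\varphi(\{h(m)>t\})\le\|m\|/t$.*

(b) *For every $k$ and $\eta>0$, $\varphi(\{h_k(m)>h_{k,L}(m)+2\eta\})\to0$ as $L\to\infty$.*

(c) *For every cover $\mathcal U$ there is a flow $m$, bounded by $3$, with $\bigcup\mathcal U\subseteq O(m)$ and $\|m\|\le2\operatorname{cost}(\mathcal U)$.*

*Proof.* (a) Let $\Gamma(r)$ consist of the minimal $\tau$ of length at least $k$ such that $P_{|\tau|}(m)-A_k(m)>t$ on $\{r\}\times[\tau]$. For $|\tau|\ge k$ and $r\in W_{\tau\restriction k}$, put $u_\tau=m_\tau/w_\tau$ at $r$ if $\tau\in\Gamma(r)$, and $u_\tau=a_\tau(m)/w_\tau$ at $r$ if $\tau$ extends no member of $\Gamma(r)$. In all other cases put $u_\tau(r)=0$. Apply Lemma 1 and (1).

(b) Let $t$ range over the finitely many multiples of $\eta$ in $(0,1)$. Let $\Gamma_t(r)$ consist of the minimal $\tau$ of length at least $k$ with $P_{|\tau|}(m)>t$ on $\{r\}\times[\tau]$.

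Suppose $h_k>h_{k,L}+2\eta$ at $(r,y)$, and choose $t$ with $h_{k,L}+\eta\le t<h_k$. Then $y\restriction l\in\Gamma_t(r)$ for some $l>L$. Since $A_L\le P_L\le h_{k,L}$ at this point, we have $P_l-A_L>\eta$ there. Lemma 1 therefore bounds the $\varphi$-measure in question by
$$\frac1\eta\int\Big(\sum_{|\tau|\ge L}a_\tau(m)(r)+\sum_t\ \sum_{\tau\in\Gamma_t(r),\,|\tau|>L}m_\tau(r)\Big)d\lambda(r).$$
This tends to $0$ by (1) and dominated convergence.

(c) Enumerate $\mathcal U$ as $C_i\times[\sigma_i]$. The functions $s_i=\sum_{j\le i}w_{\sigma_j}1_{C_j}$ are continuous. The open set $B=\{\sup_is_i>1\}$ satisfies $\lambda(B)\le\operatorname{cost}(\mathcal U)$.

For $r\in C_i\cap\{s_i<2\}$, place mass $w_{\sigma_i}(r)$ at the node $\sigma_i$. For $r\in B$, place an additional mass $1$ at the root. Let $m_\sigma(r)$ be the total mass at nodes $\tau\supseteq\sigma$. The two bounds follow.

The set $O(m)$ contains $B\times X$ and each $(C_i\cap\{s_i<2\})\times[\sigma_i]$. Hence it contains $\bigcup\mathcal U$. ∎

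## 3. A Fatou lemma

Throughout, $M$ is a countable elementary submodel of a sufficiently large $H(\chi)$, with $w\in M$. Let $N(M)$ be the union of the sets $N(\mathcal Z)$ over all tests $\mathcal Z\in M$. It is a Borel $\varphi$-null set that contains every $\varphi$-null set belonging to $M$.

Call $\nu$ *$M$-continuous* if it is admissible and $\nu(N(M))=0$. For such $\nu$ and Borel sets $B_j$, considering $\limsup_jB_j$ shows that
$$(B_j)_j\in M,\quad\sum_j\varphi(B_j)<\infty\quad\Longrightarrow\quad\nu(B_j)\to0.\tag{2}$$
By Lemma 2(a), it follows that for flows $m^j$,
$$(m^j)_j\in M,\quad\sum_j\|m^j\|<\infty\quad\Longrightarrow\quad\int h(m^j)\,d\nu\to0.\tag{3}$$

Write $m^n\rightharpoonup m$ if the flows have a common bound and $m^n_\sigma\to m_\sigma$ weakly in $L^2(\lambda)$ for every $\sigma$.

**Proposition 3.** *Suppose $m^n\rightharpoonup m$, where the sequence and $m$ belong to $M$. Then for every $M$-continuous $\nu$,*
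$$\liminf_n\int h(m^n)\,d\nu\le\int h(m)\,d\nu .$$

*Proof.* Steps 1–3 do not involve $\nu$, and we make all their choices in $M$.

For each $r$, the decreasing limits
$$\mu_r([\sigma])=\lim_l\sum_{\tau\supseteq\sigma,\ |\tau|=l}m_\tau(r)\le m_\sigma(r)$$
define a Borel measure $\mu_r$ on $X$. Let $\mu$ be the finite measure on $Z$ given by $\mu(Q)=\int\mu_r(Q_r)\,d\lambda(r)$. For every set $W$ of finite level,
$$\lim_km[W,k]=\mu(W).\tag{4}$$

**Step 1: approximation and averaging.** Choose $k_n\ge n$, and then $L_n$, so large that $f_n=h_{k_n,L_n}(m^n)$ satisfies
$$\int|f_n-h(m^n)|\,d\mu\le2^{-n},\qquad\varphi(\{h(m^n)>f_n+2^{-n}\})\le2^{-n}.\tag{5}$$
This is possible by bounded convergence and Lemma 2(b).

Fix square-summable numbers $c_\sigma>0$. The vectors $(f_n,(c_\sigma m^n_\sigma)_\sigma)$ are bounded in the Hilbert space $L^2(\mu)\oplus\bigoplus_\sigma L^2(\lambda)$. By weak compactness and Mazur's lemma, there are finite convex combinations
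$$\bar f_j=\sum_{n\ge j}\theta_{jn}f_n,\qquad\bar m^j=\sum_{n\ge j}\theta_{jn}m^n$$
and a function $0\le g\le1$ such that $\bar f_j\to g$ in $L^2(\mu)$ and $\bar m^j_\sigma\to m_\sigma$ in $L^2(\lambda)$ for every $\sigma$.

**Step 2: $g\le h(m)$ holds $\mu$-almost everywhere.** Fix $k$ and a rational $t>0$, and let
$$E=\{(r,y):m_{y\restriction l}(r)\le t\,w_{y\restriction l}(r)\text{ for all }l\ge k\}.$$
We claim that for every flow $m'$, every $\sigma$ of length $l\ge k$, and every Borel $B\subseteq\Omega$,
$$\int_{E\cap(B\times[\sigma])}\big(P(m')-A_l(m')\big)\,d\mu\le t\int_Bm'_\sigma\,d\lambda.\tag{6}$$

Fix $r$, and let $\mu'$ be the restriction of $\mu_r$ to $E_r$. Then $\mu'([\tau])\le t\,w_\tau(r)$ whenever $|\tau|\ge k$. On $[\sigma]$, the functions
$$Y_i(y)=\sum_{l\le j<i}\frac{a_{y\restriction j}(m')(r)}{\mu'([y\restriction j])}+\frac{m'_{y\restriction i}(r)}{\mu'([y\restriction i])}\qquad(i\ge l)$$
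are defined $\mu'$-almost everywhere and form a nonnegative supermartingale. So they converge almost everywhere, and their limit has integral at most $m'_\sigma(r)$. Since $P_i(m')-A_l(m')\le tY_i$, integrating over $r\in B$ proves (6).

Taking $m'=m$ shows that $A_\infty(m)$ is $\mu$-integrable on $E$.

Now take $m'=m^n$. The integral of $A_l(m^n)$ over $E\cap(B\times[\sigma])$ converges to that of $A_l(m)$, because $m^n\rightharpoonup m$ and the functions $1/w_\tau$ and $r\mapsto\mu_r(E_r\cap[\sigma])$ are bounded. Using (5) and Step 1, we get
$$\int_{E\cap(B\times[\sigma])}g\,d\mu\le\int_{E\cap(B\times[\sigma])}A_\infty(m)\,d\mu+t\int_Bm_\sigma\,d\lambda.$$
Sum over all $\sigma\supseteq\tau$ of length $l$, and let $l\to\infty$. For $Q=B\times[\tau]$ this gives
$$\int_{E\cap Q}g\,d\mu\le\int_{E\cap Q}A_\infty(m)\,d\mu+t\mu(Q).$$
Both sides are finite measures in $Q$, so the inequality holds for every Borel $Q$. Thus $g\le A_\infty(m)+t$ almost everywhere on $E$.

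Finally, $P(m)=A_\infty(m)+\limsup_lm_{y\restriction l}(r)/w_{y\restriction l}(r)$. Varying $k$ and $t$ gives $g\le P(m)$ almost everywhere. As $g\le1$, Step 2 follows.

**Step 3: the exceptional sets are nearly disjoint.** Fix an integer $e\ge0$ and a rational $\eta>0$. Put
$$U_j=\{\bar f_j\ge h_e(m)+4\eta\}.$$
By Step 2, $\mu(U_j)\to0$. Each $U_j$ is the decreasing intersection over $L$ of the finite-level sets $\{\bar f_j\ge h_{e,L}(m)+4\eta\}$. So there are finite-level sets $W_j\supseteq U_j$ with $\mu(W_j)\to0$.

We claim that for every finite-level set $W$,
$$\limsup_j\varphi(W\cap U_j)\le\eta^{-2}\mu(W).\tag{7}$$
Let $W$ have level $k$, and let $j\ge k$. For $n\ge j$ we have $k_n\ge k$, so
$$f_n\le A_k(m^n)+\eta+1_{\{R_k(m^n)>\eta\}}.$$
On $U_j$ we have $h_e(m)<1$, and hence $h_e(m)\ge A_k(m)$. Therefore every point of $U_j$ satisfies at least one of
$$A_k(\bar m^j)-A_k(m)>\eta,\qquad\sum_n\theta_{jn}1_{\{R_k(m^n)>\eta\}}>\eta .$$

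By the norm convergence in Step 1, the first condition defines a subset of $B_j\times X$, where $\lambda(B_j)\to0$. By Lemmas 1 and 2(a), the part of $W$ satisfying the second condition has $\varphi$-measure at most $\eta^{-2}\bar m^j[W,k]$. So the left side of (7) is at most $\eta^{-2}m[W,k]$. Letting $k\to\infty$ and using (4) proves (7).

Applying (7) to the sets $W_j$, choose $j_0<j_1<\cdots$ such that
$$\varphi(U_{j_i}\cap U_{j_{i'}})<2^{-i}\qquad\text{whenever }i<i'.$$

**Step 4: conclusion.** Fix $K\ge1$. Let $D_i$ be the set of points that lie in at least two of $U_{j_i},\dots,U_{j_{i+K-1}}$. Then $\varphi(D_i)\le K^22^{-i}$, so $\nu(D_i)\to0$ by (2). Moreover,
$$\sum_{s<K}\nu(U_{j_{i+s}})\le1+K\nu(D_i).$$
As $K$ is arbitrary, $\liminf_j\nu(U_j)=0$. By (5) and (2),
$$\liminf_n\int h(m^n)\,d\nu\le\liminf_n\int f_n\,d\nu\le\liminf_j\int\bar f_j\,d\nu\le\int h_e(m)\,d\nu+4\eta .$$
Let $e\to\infty$ and $\eta\to0$. ∎

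## 4. One Laver real

A Laver tree $T\subseteq\omega^{<\omega}$ has a stem, and every node extending the stem has infinitely many immediate successors. Let $T_s$ be the subtree of nodes comparable with $s$. Write $S\le_0T$ if $S\subseteq T$ is a Laver tree with the same stem.

We use two standard facts [2, 8].

- **(L1)** Every sentence of the forcing language is decided by some $S\le_0T$.
- **(L2)** If $D$ is dense and open, there is $S\le_0T$ such that every branch of $S$ has an initial segment $s$ with $S_s\in D$.

The *coordinates* of a flow are the countably many numbers $x(C,\sigma)=\int_Cm_\sigma\,d\lambda$, for $C$ clopen. By the Radon–Nikodym theorem, the coordinate systems of flows bounded by $K$ are exactly the nonnegative systems that are finitely additive in $C$ and satisfy
$$x(C,\sigma)\ge\sum_ix(C,\sigma^\frown i),\qquad x(C,\emptyset)\le K\lambda(C).$$
Each of these conditions is closed and involves finitely many coordinates. For flows with a common bound, coordinatewise convergence is the same as $\rightharpoonup$.

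Below, a name for a flow is always forced to be bounded by a fixed integer. Let $\dot m$ be such a name, and let $T$ have stem $t$. For a ground-model flow $m$, write $m=\lim(T,\dot m)$ if, for each $C$, $\sigma$ and $\eta>0$,
$$T_{t^\frown n}\Vdash\Big|\int_C\dot m_\sigma\,d\lambda-\int_Cm_\sigma\,d\lambda\Big|\le\eta$$
for all but finitely many $n$ with $t^\frown n\in T$.

The limit, if it exists, is unique up to $\lambda$-null sets. It is additive in $\dot m$ and is unchanged on passing to $S\le_0T$. Call $T$ *prepared* for $\dot m$ if $\lim(T_s,\dot m)$ exists for every $s\in T$ extending the stem. Laver subtrees of prepared trees are prepared.

**Lemma 4.**

(a) *For every $T$ and $\dot m$, some $S\le_0T$ is prepared for $\dot m$.*

(b) *If $T$ is prepared and has stem $t$, then $\lim(T_{t^\frown n},\dot m)\rightharpoonup\lim(T,\dot m)$.*

(c) *If $T$ is prepared and forces that $\|\dot m\|\le c$, or that $\dot m$ pays for a given box, then $\lim(T,\dot m)$ has the same property.*

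*Proof.* Using (L1), shrink each $T_{t^\frown n}$, keeping its stem, so that it decides the first $n$ coordinates of $\dot m$ to within $2^{-n}$. Keep an infinite set of $n$ along which the decided values converge in every coordinate. The limiting values satisfy the closed conditions above, so they come from a flow. Repeat this at each retained successor, level by level. This proves (a).

Any non-strict linear inequality in finitely many coordinates that is forced by a tree also holds for the limit at that tree. This gives (b) and (c), since paying for $C\times[\sigma]$ means that $\int_{C'}a_\sigma(m)\,d\lambda\ge\int_{C'}w_\sigma\,d\lambda$ for all clopen $C'\subseteq C$. ∎

**Proposition 5.** *Let $\nu$ be $M$-continuous and let $\varepsilon>0$. Suppose $(T_j,\dot{\mathcal U}_j)_{j<\omega}\in M$, where $T_j$ is a Laver tree and $\dot{\mathcal U}_j$ names a cover of cost at most $2^{-j}$. Then there are $j$ and an $M$-generic condition $S\le T_j$ such that*
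$$S\Vdash\nu\big(\textstyle\bigcup\dot{\mathcal U}_j\cup N(M[\dot G])\big)\le\varepsilon .$$

*Proof.* Put $F(T,\dot m)=\int h(\lim(T,\dot m))\,d\nu$. This is well defined because $\nu$ is admissible, and it is subadditive in $\dot m$. Enumerate the dense open sets in $M$ as $D_i$, and the names for tests in $M$ as $\dot{\mathcal Z}^i$.

We build $S$ level by level. To each node $t$ extending its stem we attach a pair $(T^t,\dot m^t)\in M$ such that $T^t$ has stem $t$, is prepared for $\dot m^t$, and satisfies
$$F(T^t,\dot m^t)<\varepsilon.\tag{8}$$

*The stem.* Working in $M$, use Lemma 2(c) to turn each $\dot{\mathcal U}_j$ into a name for a flow, and choose $T'_j\le_0T_j$ prepared for it. The limits have norm at most $2^{1-j}$. By (3), one of these pairs satisfies (8). Fix this $j$. Let $S$ have the stem of $T_j$, and attach this pair to the stem.

*The successors.* Suppose $t$ is $i$ levels above the stem. By Lemma 4(b) and Proposition 3, infinitely many immediate successors $u$ of $t$ in $T^t$ satisfy $F((T^t)_u,\dot m^t)<\varepsilon$. These are the successors of $t$ in $S$.

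For each such $u$, choose $R\le_0(T^t)_u$ in $M$ satisfying (L2) for $D_i$. Still in $M$, turn each $\dot{\mathcal Z}^i_k$ into a name $\dot n^k$ for a flow by Lemma 2(c), and choose $R^k\le_0R$ prepared for $\dot n^k$. By (3), $F(R^k,\dot n^k)\to0$. For large $k$, the pair
$$T^u=R^k,\qquad\dot m^u=\dot m^t+\dot n^k$$
therefore satisfies (8). This completes the construction.

*Genericity.* The tree $S$ is a Laver tree. We have $S_t\subseteq T^t$, and $T^u\subseteq(T^t)_u$ for $t\subseteq u$. Our use of (L2) ensures that, for each $i$ and each branch $x$ of $S$,
$$T^{x\restriction n}\in D_i\cap M\quad\text{for all large }n.\tag{9}$$
If $S'\le S$ and $x$ is a branch of $S'$, then $S'_{x\restriction n}\le T^{x\restriction n}$ for large $n$. Hence $S$ is $M$-generic.

*The estimate.* We claim that $S_t\Vdash\nu(O(\dot m^t))\le\varepsilon$. Otherwise there are $S'\le S_t$ and a finite set $\mathcal E$ of boxes, with $\nu(\bigcup\mathcal E)>\varepsilon$, such that $S'$ forces that $\dot m^t$ pays for every box in $\mathcal E$.

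The conditions deciding this statement form one of the $D_i$. By (9), some $T^u$ with $t\subseteq u\in S'$ decides it. The decision is positive because $S'_u\le T^u$. So $T^u$ also forces that $\dot m^u$ pays for these boxes. Lemma 4(c) now gives $F(T^u,\dot m^u)\ge\nu(\bigcup\mathcal E)>\varepsilon$, contradicting (8).

In an extension by a generic filter containing $S$, the sets $O(m^t)$ increase along the generic branch. Their union thus has $\nu$-measure at most $\varepsilon$. It contains $\bigcup\mathcal U_j$ and every $N(\mathcal Z^i)$. ∎

## 5. Iteration

Let $(\mathbb P_\alpha)_{\alpha\le\gamma}\in M$ be a countable support iteration of Laver forcing, with the usual separative conventions. Fix an admissible measure $\nu\in V$, and write $N_\alpha=N(M[G_\alpha])$. Names for covers are taken to be nice names, so they form a set.

For $\alpha<\beta\le\gamma$ in $M$, an *$(\alpha,\beta)$-menu* is a sequence $(p_j,\dot{\mathcal U}_j)_{j<\omega}\in M[G_\alpha]$ such that

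- $p_j\in\mathbb P_\beta$ and $p_j\restriction\alpha\in G_\alpha$;
- $\dot{\mathcal U}_j\in V$ is a $\mathbb P_\beta$-name that the trivial condition forces to be a cover of cost at most $2^{-j}$.

If $G_\alpha$ contains an $M$-generic condition, then $M[G_\alpha]\cap V=M$, so each entry of a menu belongs to $M$.

**Proposition 6.** *Let $\alpha<\beta\le\gamma$ be in $M$, and let $\varepsilon>0$. Suppose $q\in\mathbb P_\alpha$ is $M$-generic and forces that a given name is an $(\alpha,\beta)$-menu $(p_j,\dot{\mathcal U}_j)_j$. Then there is an $M$-generic $q^+\in\mathbb P_\beta$, with $q^+\restriction\alpha=q$, which forces that for some $j$,*
$$p_j\in G_\beta\quad\text{and}\quad\nu\big((\textstyle\bigcup\mathcal U_j\cup N_\beta)\setminus N_\alpha\big)\le\varepsilon .$$

*Proof.* **The case $\beta=\alpha+1$.** In $V[G_\alpha]$, the restriction of $\nu$ to $Z\setminus N_\alpha$ is $M[G_\alpha]$-continuous. Apply Proposition 5 to this measure, the model $M[G_\alpha]$, the trees $p_j(\alpha)[G_\alpha]$ and the induced names for covers. Let $q^+(\alpha)$ name the resulting tree.

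The other cases are proved by induction on $\beta$, using the following construction.

**Splitting a menu.** Let $\alpha<\delta<\beta$ with $\delta\in M$. Let $D\in M$ be dense and open in $\mathbb P_\beta$, and let $\dot{\mathcal Z}\in M$ be a $\mathbb P_\beta$-name for a test.

Consider $p\in\mathbb P_\beta$ and a name $\dot{\mathcal U}$ for a cover of cost at most $2^{-j}$. Work in $V[G_\delta]$, and suppose $p\restriction\delta\in G_\delta$. Ground-model dense subsets of $\mathbb P_\beta$ meet $\mathbb P_\beta/G_\delta$ densely. So we can choose a decreasing sequence $r_k\le p$ in $D$, with $r_k\restriction\delta\in G_\delta$, and finite sets $\mathcal E_k$ of boxes, such that in $V$
$$r_k\Vdash\mathcal E_k\subseteq\dot{\mathcal U}\ \text{ and }\ \operatorname{cost}(\dot{\mathcal U}\setminus\mathcal E_k)\le2^{-k-1}.$$
Let $\mathcal O$ be the set of boxes that some $r_k$ forces into $\dot{\mathcal U}$. Then $\mathcal E_k\subseteq\mathcal O$ and $\operatorname{cost}(\mathcal O)\le2^{-j}$. If $p\restriction\delta\notin G_\delta$, put $\mathcal O=\emptyset$.

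Fix a function in $M$ that assigns $\mathbb P_\delta$-names for these objects to each $(p,\dot{\mathcal U},j)$. Applied to the entries of an $(\alpha,\beta)$-menu, it yields

- the *head* $(p_j\restriction\delta,\dot{\mathcal O}_j)_j$, which is an $(\alpha,\delta)$-menu;
- for each $j$ with $p_j\restriction\delta\in G_\delta$, the *$j$-th tail* $\big(r_k,(\dot{\mathcal U}_j\setminus\mathcal E_k)\cup\dot{\mathcal Z}_{k+1}\big)_k$, which is a $(\delta,\beta)$-menu.

**The case $\beta=\delta+1$ with $\alpha<\delta$.** Split at $\delta$, using any $D$ and $\dot{\mathcal Z}$. Apply the induction hypothesis to the head with $\varepsilon/2$, obtaining a condition in $\mathbb P_\delta$ and a name for $j$. Then apply the first case to the $j$-th tail with $\varepsilon/2$. Since $r_k\le p_j$ and $\mathcal U_j\subseteq\mathcal O_j\cup(\mathcal U_j\setminus\mathcal E_k)$, the two estimates give the conclusion.

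**The case of limit $\beta$.** Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $M\cap\beta$, cofinal in $M\cap\beta$. Enumerate the dense open subsets of $\mathbb P_\beta$ in $M$ as $D_n$, and the $\mathbb P_\beta$-names for tests in $M$ as $\dot{\mathcal Z}^n$.

Start with $q_0=q$ and the given menu. At stage $n$ we have an $M$-generic $q_n\in\mathbb P_{\alpha_n}$ and a name for an $(\alpha_n,\beta)$-menu. Split this menu at $\alpha_{n+1}$, using $D_n$ and $\dot{\mathcal Z}^n$. Apply the induction hypothesis to its head with $\varepsilon2^{-n-1}$. This gives $q_{n+1}$ and a $\mathbb P_{\alpha_{n+1}}$-name for an index $j_n$. The next menu is the $j_n$-th tail.

Write $(p^n,\dot{\mathcal U}^n)$ for the entry selected at stage $n$, and $\mathcal O^n$ for the corresponding cover in the head. Let $q^+=\bigcup_nq_n$, extended trivially to $\beta$. It forces
$$p^n\in M,\qquad p^{n+1}\le p^n,\qquad p^{n+1}\in D_n,\qquad p^n\restriction\alpha_{n+1}\in G_{\alpha_{n+1}},$$
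and
$$\nu\big((\textstyle\bigcup\mathcal O^n\cup N_{\alpha_{n+1}})\setminus N_{\alpha_n}\big)\le\varepsilon2^{-n-1}.\tag{10}$$

In particular, it forces $p^n\restriction\alpha_k\in G_{\alpha_k}$ for all $k$. The support of $p^n$ is contained in $M\cap\beta$. As in the usual proof of preservation of properness, $q^+$ therefore forces $p^n\in G_\beta$ for all $n$. Hence $q^+$ is $M$-generic.

Work in $V[G_\beta]$ with $q^+\in G_\beta$. We claim that
$$\mathcal U^n\subseteq\bigcup_{i\ge n}\mathcal O^i .$$
Suppose a box $Q\in\mathcal U^n$ belongs to no $\mathcal O^i$ with $i\ge n$. Then $Q$ is in none of the finite sets removed at these stages. So for each $i\ge n$, the trivial condition forces $Q\in\dot{\mathcal U}^n\Rightarrow Q\in\dot{\mathcal U}^i$. Since $\dot{\mathcal U}^n\in M$, some $p^i$ with $i\ge n$ decides $Q\in\dot{\mathcal U}^n$, necessarily positively. Then $p^i\Vdash Q\in\dot{\mathcal U}^i$, so $Q\in\mathcal O^i$. This contradiction proves the claim.

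Each $\mathcal U^{n+1}$ covers $N(\mathcal Z^n)$. By the claim,
$$\textstyle\bigcup\mathcal U^0\cup N_\beta\subseteq\bigcup_n\bigcup\mathcal O^n .$$
Every point of the right side that is outside $N_\alpha$ belongs to one of the sets in (10). Summing (10) finishes the proof. ∎

**Theorem 7 (ZFC).** *A family of admissible measures that is not small remains not small after any countable support iteration of Laver forcing.*

*Proof.* Suppose $p\in\mathbb P_\gamma$ forces that the test $\dot{\mathcal Z}$ witnesses smallness. Choose $M$ containing $p$, $\dot{\mathcal Z}$, $w$ and the iteration. The set $N_0=N(M)$ is $\varphi$-null in $V$. So there are $\nu$ in the family and $\varepsilon>0$ with $\nu(Z\setminus N_0)>\varepsilon$.

Apply Proposition 6 with $\alpha=0$, $\beta=\gamma$ and the constant menu $(p,\emptyset)_j$. The resulting condition forces $p\in G_\gamma$ and $\nu(N_\gamma\setminus N_0)\le\varepsilon$. But $N(\mathcal Z)\subseteq N_\gamma$, so it also forces $\nu(Z\setminus N_\gamma)=0$. This contradicts the choice of $\varepsilon$. ∎

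## 6. Reflection and random reals

Let $V$, $G$, $\kappa$ and $\rho$ be as in Theorem A. We use these standard facts about the Laver model [1, 2, 8].

- The iteration is proper and $\aleph_2$-c.c., and $V[G]\models\mathfrak b=\mathfrak c=\aleph_2$.
- For $\alpha<\omega_2$, CH holds in $V[G_\alpha]$, and $V[G]$ is an extension of $V[G_\alpha]$ by a countable support iteration of Laver forcing.
- If $\alpha\le\omega_2$ has uncountable cofinality, every real of $V[G_\alpha]$ appears at an earlier stage.

**Lemma 8.** *In $V[G]$, for every weight system, every non-small family of admissible measures has a non-small subfamily of size at most $\aleph_1$.*

*Proof.* Assume $I\subseteq\omega$, and code the weight system, tests and measures by reals. Choose a function $\Phi$ on the reals that assigns to each test $\mathcal Z$ a member $\nu$ of the family with $\nu(Z\setminus N(\mathcal Z))>0$. Fix a name for $\Phi$.

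For each $\xi<\omega_2$, fix $\aleph_1$ names enumerating the reals of $V[G_\xi]$. By the chain condition, the values of $\Phi$ on these reals have $\mathbb P_{\xi'}$-names for some $\xi'<\omega_2$. Choose $\alpha<\omega_2$ of cofinality $\omega_1$, closed under $\xi\mapsto\xi'$, with $w\in V[G_\alpha]$.

The restriction of $\Phi$ to the tests of $V[G_\alpha]$ belongs to $V[G_\alpha]$. Its range has size at most $\aleph_1$ and is not small there. By Theorem 7, applied in $V[G_\alpha]$, it is not small in $V[G]$. ∎

**Proposition 9.** *In $V[G][\rho]$, for every $d$ and every weight $v$, every $Y\subseteq d^\omega$ outside $\mathcal N_v$ has a subset of size at most $\aleph_1$ outside $\mathcal N_v$.*

*Proof.* Work in $V[G]$, and let $\lambda_\kappa$ be the product measure on $2^\kappa$. Suppose $p\Vdash\dot Y\notin\mathcal N_{\dot v}$. It suffices to find an extension of $p$ that forces the conclusion for $\dot Y$.

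Names for reals are given by Borel functions of countably many coordinates. We strengthen $p$ to decide $d$, and then apply Lusin's theorem and the Tietze extension theorem. We may thus assume that there are a countable $I_0\subseteq\kappa$ and a weight system $w$ on $2^{I_0}$ such that
$$p\Vdash\dot v(\sigma)=w_\sigma(\rho\restriction I_0)\quad\text{for all }\sigma.$$
Regard $w$ also as a weight system on $2^I$ for every countable $I$ with $I_0\subseteq I\subseteq\kappa$.

Let $\mathcal P$ be the set of pairs $(B,g)$ such that

- $B\subseteq2^\kappa$ and $g:2^\kappa\to X$ are Borel and depend on countably many coordinates;
- $B$ is a condition below $p$, and $B\Vdash g(\rho)\in\dot Y$.

For $\mathcal Q\subseteq\mathcal P$, let $\dot Y_{\mathcal Q}$ name $\{g(\rho):(B,g)\in\mathcal Q,\ \rho\in B\}$. Then $p\Vdash\dot Y_{\mathcal P}=\dot Y$.

Let $\nu^I_{B,g}$ be the image of $\lambda_\kappa\restriction B$ under $z\mapsto(z\restriction I,g(z))$. It is an admissible measure on $2^I\times X$. Call $\mathcal Q$ *$I$-small* if $\{\nu^I_{B,g}:(B,g)\in\mathcal Q\}$ is small. This property persists when $I$ is enlarged.

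*Claim.* $p\Vdash\dot Y_{\mathcal Q}\in\mathcal N_{\dot v}$ if and only if $\mathcal Q$ is $I$-small for some countable $I\supseteq I_0$.

Suppose a test $\mathcal Z$ witnesses $I$-smallness. The total weight of the section of $\mathcal Z_k$ at $r$ has integral at most $2^{-k}$, so it tends to $0$ almost everywhere. Hence $p$ forces that the section of $N(\mathcal Z)$ at $\rho\restriction I$ belongs to $\mathcal N_{\dot v}$. This section is forced to contain $\dot Y_{\mathcal Q}$.

Conversely, suppose $p$ forces that the sets $\dot C_k\subseteq d^{<\omega}$ give cylinder covers of $\dot Y_{\mathcal Q}$ of weight at most $2^{-k}$. The Boolean values $B_{k,\sigma}=p\wedge[\![\sigma\in\dot C_k]\!]$ all depend on one countable $I\supseteq I_0$. The set $\bigcap_k\bigcup_\sigma B_{k,\sigma}\times[\sigma]$ is $\varphi$-null and carries every $\nu^I_{B,g}$ with $(B,g)\in\mathcal Q$. This proves the claim.

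So $\mathcal P$ is not $I$-small for any $I$. By Lemma 8, choose $\mathcal P_I\subseteq\mathcal P$ of size at most $\aleph_1$ that is not $I$-small, and enumerate it in type $\omega_1$, allowing repetitions.

Starting from $I_0$, build an increasing sequence $(I_\xi)_{\xi<\omega_1}$ of countable subsets of $\kappa$. Require $I_\zeta$ to contain supports of the first $\zeta$ members of $\mathcal P_{I_\xi}$, for every $\xi<\zeta$. Put
$$J=\bigcup_\xi I_\xi,\qquad\mathcal Q=\bigcup_\xi\mathcal P_{I_\xi}.$$
Then $|\mathcal Q|\le\aleph_1$, and every pair in $\mathcal Q$ depends only on coordinates in $J$.

Suppose $\mathcal Q$ is $I$-small for some countable $I$. Enlarging $I$, assume $I\cap J=I_\xi$ for some $\xi$. Given $\varepsilon>0$, choose Borel sets $B_\sigma\subseteq2^I$ with $\sum_\sigma\int_{B_\sigma}w_\sigma\,d\lambda<\varepsilon$ such that, for every $(B,g)\in\mathcal Q$,
$$\sum_l1_{B_{g(z)\restriction l}}(z\restriction I)\ge1\quad\text{for almost every }z\in B.$$

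Let $u_\sigma:2^{I_\xi}\to[0,1]$ be obtained from $1_{B_\sigma}$ by integrating out the coordinates in $I\setminus J$. None of $B$, $g$ and $w$ depends on those coordinates. By Fubini's theorem, $\sum_\sigma\int u_\sigma w_\sigma\,d\lambda<\varepsilon$, and
$$\sum_lu_{g(z)\restriction l}(z\restriction I_\xi)\ge1\quad\text{for almost every }z\in B.$$
Thus the Borel set $\{(r,y):\sum_lu_{y\restriction l}(r)>1/2\}$ carries every $\nu^{I_\xi}_{B,g}$ with $(B,g)\in\mathcal Q$. By Lemma 1 its $\varphi$-measure is at most $2\varepsilon$. Intersecting over a sequence $\varepsilon\to0$ shows that $\mathcal Q$ is $I_\xi$-small. This contradicts $\mathcal P_{I_\xi}\subseteq\mathcal Q$.

By the claim, some extension of $p$ forces $\dot Y_{\mathcal Q}\notin\mathcal N_{\dot v}$, as required. ∎

## 7. Proofs of the main theorems

We reduce standard outer measures to weights.

**Borel measures.** A nonzero σ-finite Borel measure has the same null sets as a probability measure $\mu$. After a Borel embedding, we may assume that $\mu$ is a measure on $2^\omega$. Put
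$$v(\sigma)=\tfrac12\big(\mu([\sigma])+4^{-|\sigma|}\big).$$
Every open set is a disjoint union of cylinders of length at least $k$, and for such a family $\sum4^{-|\sigma|}\le2^{-k}$. Hence $\mathcal N_v$ is exactly the ideal of $\mu$-null sets.

**Hausdorff measures.** A doubling space is a countable union of sets of diameter at most $1$. So, for questions about non-null sets, we may assume that the space has diameter at most $1$. We may also assume $f(t)>0$ for $t>0$, since otherwise $\mathcal H^f$ vanishes. Then $\mathcal H^f(A)=0$ exactly when $A$ has countable covers $(S_i)$ with $\sum_if(\operatorname{diam}S_i)$ arbitrarily small.

**Lemma 10.** *For such a nonempty space $E$ and gauge $f$, there are $d$, a weight $v$ and a map $\pi:E\to d^\omega$ such that, for all $A\subseteq E$,*
$$\mathcal H^f(A)=0\iff\pi[A]\in\mathcal N_v .$$
*The same $v$ and $\pi$ work for the metric space $E$ in every forcing extension.*

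*Proof.* Let $E_k\subseteq E$ be a maximal set whose distinct points are at distance greater than $2^{-k}$. Then $E_0$ is a singleton. By doubling, a set of diameter at most $6\cdot2^{-k}$ contains at most $d$ points of $E_k$, for some $d\ge2$ independent of $k$.

Give each point of $E_{k+1}$ a parent in $E_k$ at distance at most $2^{-k}$. The disjoint union of the sets $E_k$ becomes a tree, which we identify with a subtree of $d^{<\omega}$.

Let $z\in E$. If a point of $E_k$ is within $2^{-k}$ of $z$, then its ancestor at level $l$ is within $2^{1-l}$ of $z$. By König's lemma, there is a branch $\pi(z)$ whose node at level $l$ is within $2^{1-l}$ of $z$ for every $l$. Put $v(\sigma)=f(2^{-|\sigma|})/f(1)$.

The preimage of $[\sigma]$ has diameter at most $4\cdot2^{-|\sigma|}$. It is therefore a union of boundedly many sets of diameter at most $2^{-|\sigma|}$. This proves the implication from right to left.

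Conversely, if $2^{-k}\le\operatorname{diam}S<2^{1-k}$, then $\pi[S]$ is covered by at most $d$ cylinders of length $k$. Their total weight is at most $d\,f(\operatorname{diam}S)/f(1)$. The image of a singleton lies in cylinders of arbitrarily small weight. This proves the other implication.

In a forcing extension $E$ is still doubling, because every nonempty set of diameter at most $t$ lies in a closed ball of radius $t$. So the same estimates apply there. ∎

**Proof of Theorem B.** By Lemma 10, it suffices to show that $Y\notin\mathcal N_v$ is preserved. Take $I=\emptyset$ and $w=v$. Then $Z=X$, and the $\varphi$-null sets are the members of $\mathcal N_v$. The family of point masses $\{\delta_y:y\in Y\}$ is small exactly when $Y\in\mathcal N_v$. Apply Theorem 7. ∎

**Proof of Theorem A.** Work in $V[G][\rho]$, and let $\mu^*$ be standard. By Proposition 9 and the reductions above, every non-null set has a non-null subset of size at most $\aleph_1$. Borel sets are $\mu^*$-measurable, and every set has a Borel superset of the same outer measure. In particular, $\mu^*$ is continuous along increasing sequences of arbitrary sets.

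(1) Given $Y$, choose $Y_0\subseteq Y$ of size at most $\aleph_1$ with the largest possible outer measure. The maximum is attained because such subsets are closed under countable unions. If $\mu^*(Y_0)=\infty$, we are done.

Otherwise take a Borel set $B\supseteq Y_0$ of the same outer measure. If $Y\setminus B$ were non-null, it would have a non-null subset $Y_1$ of size at most $\aleph_1$. Then
$$\mu^*(Y_0\cup Y_1)=\mu^*(Y_0)+\mu^*(Y_1)>\mu^*(Y_0),$$
which is impossible. Hence $\mu^*(Y)=\mu^*(Y_0)$.

(2) By (1), choose $Y_0\subseteq\bigcup_xA_x$ of size at most $\aleph_1$ with the same outer measure as the union. For each $y\in Y_0$, choose $x_y$ with $y\in A_{x_y}$.

The measure algebra is c.c.c. and $\omega^\omega$-bounding, so $\mathfrak b=\aleph_2$ still holds. Thus some $x^*$ eventually dominates every $x_y$. Put $x^k(n)=\max(x^*(n),k)$. Each $x_y$ is pointwise below some $x^k$, so $Y_0$ is contained in the increasing union $\bigcup_kA_{x^k}$. Therefore
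$$\mu^*\Big(\bigcup_xA_x\Big)=\mu^*(Y_0)\le\sup_k\mu^*(A_{x^k})\le\sup_x\mu^*(A_x).$$
The reverse inequality is immediate. ∎

All the models in Theorem A satisfy $\mathfrak b=\mathfrak d=\aleph_2$. The argument does not decide whether Goldstern's principle for arbitrary families is consistent with $\mathfrak d>\aleph_2$.
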